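# Thermodynamic limit and sharp infrared convergence of linearly confined quarkyonic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quark matter with the $1/\vec p^{\,4}$ confining interaction has a thermodynamic limit which commutes with the removal of the infrared regulator $\mu$. The bulk free energy converges as $O(\mu^{2-\epsilon})$ for every $\epsilon>0$, and the exponent 2 is sharp. The proof uses no mean-field approximation and holds for every number of colors, temperature and chemical potential, at any fixed ultraviolet cutoff.

## 1. Introduction

Quark loops are suppressed when the number of colors is large, so cold matter can be dense and still confining. This is the quarkyonic matter of McLerran and Pisarski [1]. It is usually studied in the chiral quark model with an instantaneous linear potential $\sigma r$ [2,3]. The Fourier transform of this potential needs an infrared regulator, $1/p^4\to1/(p^2+\mu^2)^2$.

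Shuryak objected, as reported in Ref. [4], that the exchange energy of such matter diverges when $\mu\to0$. Glozman [4] answered that the divergent term $\sigma/\mu$ does not depend on the coordinates. It multiplies the total color Casimir operator and vanishes in every singlet.

That answer takes $\mu\to0$ at a fixed number of quarks, when the sample is much smaller than $1/\mu$. Bulk matter is in the opposite regime, and the neglected terms, of size $\sigma\mu r^2$, must be summed over all pairs. There are reasons for concern. The model has long-range van der Waals forces between singlets [5], and in 1+1 dimensions the Fermi gas has an infrared-divergent energy density [6]. In Sec. 2 we give a regulator for which the cancellation of Ref. [4] is exact while singlet matter collapses.

Later studies of the medium treat the regulator within gap equations and ring summations [7,8]. Rigorous results concern Coulomb forces: the thermodynamic limit of ordinary matter [9] and, recently, an extensive lower bound on the energy of color charges [10]. We know of no earlier control of the infrared limit in the infinite confining system.

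In this report we prove that the infrared and infinite-volume limits can be taken in either order, or together. We also determine the rate. The regulator shifts the energy of a hadron at order $\mu$, but it shifts the free energy of matter only by $\mu^{2+o(1)}$. The reason is that equilibrium matter is very nearly colorless in every large region.

## 2. The model and its infrared limit in a finite volume

The Dirac sea requires an ultraviolet cutoff. We use a lattice of unit spacing and a finite region $\Lambda\subset\mathbb Z^3$. For $N=N_c\ge2$ colors let $\rho^a_x=\psi_x^\dagger t^a\psi_x$, with ${\rm tr}\,t^at^b=\delta^{ab}/2$. The Hamiltonian on the full Fock space is

$$H_\mu=\sum_{x,y\in\Lambda}\psi_x^\dagger h(x-y)\psi_y+W_\mu,\qquad W_\mu=\frac12\sum_{x,y\in\Lambda}v_\mu(x-y)\rho_x^a\rho_y^a,\tag{1}$$

$$v_\mu(x)=\frac g\mu e^{-\mu|x|},\qquad \hat v_\mu(k)=\frac{8\pi g}{(k^2+\mu^2)^2},\qquad g=\frac{2N\sigma}{N^2-1}.$$

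This is the regulator of Ref. [4]. The kernel $h$ is any Hermitian, color-independent kernel of finite range. An example is the chirally symmetric lattice Dirac operator, to which any masses and chemical potentials may be added.

In a fixed region,

$$W_\mu=\frac g{2\mu}C_2+W_0+O(\mu),\qquad W_0=-\frac g2\sum_{x,y}|x-y|\rho^a_x\rho^a_y,\tag{2}$$

where $C_2$ is the total Casimir operator. Setting $C_2=0$ gives the cancellation of Ref. [4]. On singlets the next term is $-\frac12g\mu\sum_a|\sum_xx\rho_x^a|^2$.

**Why Eq. (2) is not enough.** Replace $v_\mu$ by $g/\mu-g|x|e^{-\mu|x|}$. Equation (2) still holds, so colored states decouple and singlets have the same limit.

Now divide a cube into $N$ slabs of $n$ sites and put one quark on each site. Take the color wave function symmetric within each slab. The product $({\rm Sym}^n\mathbb C^N)^{\otimes N}$ contains a singlet, the $n$th power of the determinant. Two sites in one slab have $\rho_x^a\rho_y^a=(N-1)/2N$. The constant $g/\mu$ drops out, and pairs in different slabs give a surface term. The interaction energy per site of this singlet therefore tends, for large cubes, to

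$$-\frac{\sigma}{2(N+1)}\sum_x|x|e^{-\mu|x|}\simeq-\frac{12\pi\sigma}{(N+1)\mu^4}.$$

It diverges to $-\infty$ as $\mu\to0$.

**Free energies.** We return to Eq. (1). For a density matrix $\nu$ with entropy $\mathcal S(\nu)$, and $T\ge0$, put

$$\mathcal F_\mu(\nu)=\nu(H_\mu)-T\mathcal S(\nu),\qquad F_\mu(\Lambda)=\min_\nu\mathcal F_\mu(\nu).$$

For $\mu>0$ all states are allowed, and for $\mu=0$ only singlets. We write $\omega$ or $\langle\cdot\rangle$ for the Gibbs state, which at $T=0$ is the uniform mixture of ground states. It is color invariant and commutes with the quark number. Positive constants $C,c$ may depend on $N,\sigma,h,T$, but never on $\mu$ or $\Lambda$.

Since $\hat v_\mu$ is positive and increases as $\mu$ decreases, so does $W_\mu$. On singlets it increases to $W_0$. Using the empty lattice as a trial state, we get

$$-C|\Lambda|\le F_\kappa\le F_\mu\le F_0\le0\quad(\kappa\ge\mu),\qquad\langle W_\mu\rangle\le C|\Lambda|.\tag{3}$$

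In a product of Gibbs states of disjoint regions, all terms that couple the regions have zero mean; compare Eq. (16) of Ref. [4]. Hence, for $\mu\ge0$,

$$F_\mu(\Lambda_1\cup\Lambda_2)\le F_\mu(\Lambda_1)+F_\mu(\Lambda_2).\tag{4}$$

It follows that $F_\mu/|\Lambda|$ converges along cubes to its infimum over cubes, which we call $f_\mu$.

Regions form a van Hove sequence if the fraction of sites within any fixed distance of the boundary tends to zero. Along such a sequence, tiling by cubes and Eq. (4) give $\limsup F_\mu/|\Lambda|\le f_\mu$. For $\mu>0$ the limit exists and equals $f_\mu$. Indeed, cutting all couplings between tiles of side $n$ changes $H_\mu$ in norm by at most $C_\mu|\Lambda|/n+o(|\Lambda|)$.

Finally, let $q_x=\rho_x^3$. Color invariance gives $\langle\rho_x^a\rho_y^b\rangle=\delta^{ab}\langle q_xq_y\rangle$. The color structure factor is

$$S(k)=|\Lambda|^{-1}\Big\langle\Big|\sum_xq_xe^{-ikx}\Big|^2\Big\rangle.$$

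Momentum integrals run over $[-\pi,\pi]^3$ with measure $d^3k/(2\pi)^3$ unless stated otherwise.

**Results.** We prove three statements, for every $T\ge0$ and $\epsilon>0$.

**(A)** *For every van Hove sequence $\Lambda_j$ and every sequence $\mu_j\ge0$ tending to zero, $F_{\mu_j}(\Lambda_j)/|\Lambda_j|\to f_0$. Also $f_\mu\to f_0$ as $\mu\to0$.*

**(B)** *For $0<\mu\le1$,*

$$c\mu^2\le f_0-f_\mu\le C_\epsilon\,\mu^{2-\epsilon}.\tag{5}$$

*The lower bound has one exception: $T=0$ with a product of one-site singlets as a ground state in every cube, as on an empty or completely filled lattice.*

**(C)** *Along the sequences in (A), for $0<\kappa\le1$,*

$$\limsup_j\int_{|k|\le\kappa}S(k)\le C_\epsilon\,\kappa^{6-\epsilon}.\tag{6}$$

## 3. Fluctuations of the color potential in dense matter

Let $0<\mu\le1$. Put $E_k=(k^2+\mu^2)^{1/2}$, extended periodically, and $I_n=\int E_k^{-2n}S$. The lattice Fourier transform of $v_\mu$ is $w_\mu(k)=\sum_{m\in\mathbb Z^3}\hat v_\mu(k+2\pi m)$. It obeys

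$$cE_k^{-4}\le w_\mu\le CE_k^{-4},\qquad|\nabla^2w_\mu|\le CE_k^{-6},\qquad|\partial_\mu w_\mu|\le C\mu E_k^{-6}.$$

Since $\langle W_\kappa\rangle=\frac12(N^2-1)|\Lambda|\int w_\kappa S$, Eq. (3) gives $\mu^2I_3\le I_2\le C$. The function $F_\mu$ is locally Lipschitz for $\mu>0$, and almost everywhere

$$0\le-\partial_\mu F_\mu=-\langle\partial_\mu W_\mu\rangle\le C\mu I_3|\Lambda|.\tag{7}$$

The bound $I_3\le C\mu^{-2}$ just fails to make this integrable at $\mu=0$. To improve it we estimate the color potential

$$\Phi^a(x)=\sum_yv_\mu(x-y)\rho_y^a,\qquad x\in\mathbb R^3,\qquad\Phi=\Phi^3.$$

For fixed $a$ the operators $\rho^a_y$ commute, so they may be treated as real charges. With $D=\mu^2-\Delta$ we have $D^2\Phi=8\pi g\sum_yq_y\delta_y$. Equation (3) then gives

$$\Big\langle\int\big(\mu^4\Phi^2+2\mu^2|\nabla\Phi|^2+|\nabla^2\Phi|^2\big)\Big\rangle=\Big\langle\int|D\Phi|^2\Big\rangle\le C|\Lambda|.\tag{8}$$

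The idea is that a potential much larger than the quark self-energy $\sigma/2\mu$ would make it profitable to insert a quark. We make this precise in four steps.

**Local positivity.** Fix a point $z$ and put

$$\chi_x=c_0\mu^3e^{2\eta(x)},\qquad\eta(x)=-\tfrac15\sqrt{1+\mu^2|x-z|^2},$$

with $c_0$ chosen so that $\sum_x\chi_x\le1$ for all $\mu\le1$. Then

$$\sum_x\chi_x\rho_x^a\Phi^a(x)\ge0.\tag{9}$$

To prove this we conjugate by the weight, following Combes and Thomas [11]. Fix $a$, and let $\Psi=e^\eta\Phi^a$ and $B=2\nabla\eta\cdot\nabla+\Delta\eta$. The contribution of this $a$ is a positive multiple of

$$\int D(e^{\eta}\Psi)\,D(e^{-\eta}\Psi)=\|(D-|\nabla\eta|^2)\Psi\|_2^2-\|B\Psi\|_2^2.$$

We have $|\nabla\eta|\le\mu/5$ and $|\Delta\eta|\le3\mu^2/5$. Both $\mu^2\|\Psi\|_2$ and $2\mu\|\nabla\Psi\|_2$ are at most $\|D\Psi\|_2$. So the first norm is at least $\frac{24}{25}\|D\Psi\|_2$ and the second is at most $\frac45\|D\Psi\|_2$. This proves Eq. (9).

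**Insertion of a quark.** Let $\phi=\sum_{x\in\Lambda}u_x\Phi(x)$, with $u_x$ real and $|u_x|\le\chi_x/N$. We claim that every state $\nu$ satisfies

$$\nu(\phi)\le\mathcal F_\mu(\nu)-F_\mu+C/\mu.\tag{10}$$

The argument is a variant of particle insertion [12]. Trace out the site $x$ and refill it with one quark whose color density matrix is $1/N-2(u_x/\chi_x)t^3$. Its mean charge is $-\delta^{a3}u_x/\chi_x$.

The entropy falls by at most $C$, by subadditivity, and the kinetic energy changes by at most $C$. The part of $W_\mu$ that involves $x$ is $\rho^a_x\Phi^a(x)$ up to an operator of norm $C/\mu$. The new state has free energy at least $F_\mu$, so

$$F_\mu\le\mathcal F_\mu(\nu)-\nu\big(\rho_x^a\Phi^a(x)\big)-\frac{u_x}{\chi_x}\nu\big(\Phi(x)\big)+\frac C\mu.$$

Multiply by $\chi_x$, sum over $x\in\Lambda$ and use Eq. (9). This gives Eq. (10). No positivity of a fermion determinant is needed, so the chemical potential is arbitrary.

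**The second moment.** As in the infrared bounds of Ref. [13], we combine this response estimate with the double commutator $\Gamma(\phi)=\langle[\phi,[H_\mu,\phi]]\rangle$.

Put $m=\langle\phi^2\rangle$ and $X=s+\phi$, with $s\ge1$. Odd moments of $\phi$ vanish, because a color rotation reverses $t^3$. The state $\nu=X\omega X/n$, with $n=s^2+m$, thus has $\nu(\phi)=2sm/n$. Moreover,

$$\mathcal F_\mu(\nu)-F_\mu\le\frac{\Gamma(\phi)}{2n}+T\ln\frac{\|X\|^2}n.\tag{11}$$

At $T=0$ this is an identity. For $T>0$, the state $\tilde\nu=\omega^{1/2}X^2\omega^{1/2}/n$ has the same spectrum as $\nu$, and $\tilde\nu\le(\|X\|^2/n)\,\omega$. Operator monotonicity of the logarithm gives

$$-T\mathcal S(\nu)\le F_\mu-\tilde\nu(H_\mu)+T\ln(\|X\|^2/n).$$

Since $\nu(H_\mu)-\tilde\nu(H_\mu)=\Gamma(\phi)/2n$, Eq. (11) follows.

The logarithm in Eq. (11) is at most $C/\mu$, because $\|\phi\|\le C\mu^{-4}$. Equations (10) and (11) therefore give $2sm\le\Gamma(\phi)/2+(s^2+m)\tau_0/\mu$ for a constant $\tau_0\ge1$. Hence

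$$\langle\phi^2\rangle\le s^2+\frac{\Gamma(\phi)}{2s}\qquad\text{for all }s\ge\tau_0/\mu.\tag{12}$$

**The double commutator.** For $\phi=\sum_x\theta_xq_x$, the quantity $\Gamma$ is a quadratic form in the real vector $\theta$. It is nonnegative, since conjugating $\omega$ by a unitary operator cannot lower its energy.

The operator $\rho_x^a\rho_y^a$ commutes with $q_x+q_y$, and $f^{3ab}f^{3ab}=N$. If $r_0$ is the range of $h$, this gives

$$\Gamma(\phi)\le C\sum_{|x-y|\le r_0}(\theta_x-\theta_y)^2-\frac N2\sum_{x,y}(\theta_x-\theta_y)^2v_\mu(x-y)\langle q_xq_y\rangle.$$

Take $\theta_x=v_\mu(z-x)$ and sum over $z\in\mathbb Z^3$. By Parseval's identity the first term gives at most $C|\Lambda|\int p^2w_\mu(p)^2\le C|\Lambda|\mu^{-3}$. The second gives

$$\frac N2|\Lambda|\int_kS(k)\int_pw_\mu(p)^2\big[w_\mu(k+p)+w_\mu(k-p)-2w_\mu(k)\big].$$

For $|p|\le E_k/2$ the bracket is at most $Cp^2E_k^{-6}$. For $|p|>E_k/2$ we use $w_\mu(p)^2\le C\mu^{-2}E_k^{-6}$ and $\int w_\mu=g/\mu$. Each region contributes at most $C\mu^{-3}E_k^{-6}$ to the inner integral. Thus

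$$\sum_{z\in\mathbb Z^3}\Gamma\big(\Phi(z)\big)\le C|\Lambda|\mu^{-3}(1+I_3).\tag{13}$$

Now let $\ell$ be an integer with $1\le\ell\le1/\mu$. Let $P_z$ be the mean of $\Phi$ over the block $B_z=z+\{0,\dots,\ell-1\}^3$. If $B_z\subset\Lambda$, then $\phi=c(\mu\ell)^3P_z$ is admissible in Eq. (12). Take $s=\tau/\mu$, sum over $z$, and use the convexity of $\Gamma$ and Eq. (13). We obtain our main estimate, valid for every region and every $\tau\ge\tau_0$:

$$\frac{\mu^2}{|\Lambda|}\sum_{z:\,B_z\subset\Lambda}\langle P_z^2\rangle\le C\Big[\frac{\tau^2}{(\mu\ell)^6}+\frac{1+I_3}\tau\Big].\tag{14}$$

## 4. Cancellation of the infrared divergences in infinite matter

By Eq. (3), the limit $f_*=\lim_{\mu\downarrow0}f_\mu$ exists and $f_*\le f_0$. To prove the reverse inequality we construct a singlet whose unregulated free energy density is close to $f_*$.

Let $\Lambda$ consist of the sites in an open ball $\Omega$ of radius $L$, with any center. Fix a small $\lambda>0$. We first lower the regulator to $\lambda/L$, then neutralize the ball, and then remove the regulator.

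**Lowering the regulator.** Let $\lambda/L\le\mu\le1$. Let $\tilde B_z$ be the union of the unit cubes centered on the sites of $B_z$. Then

$$\int_{\tilde B_z}\Phi^2\le C\ell^3P_z^2+C\int_{\tilde B_z}\big(\ell^2|\nabla\Phi|^2+|\nabla^2\Phi|^2\big).$$

This is Poincaré's inequality, with the Sobolev embedding $H^2\subset L^\infty$ used in each unit cube to compare the lattice and continuum means.

Every point farther than $2\ell$ inside the sphere lies in $\ell^3$ of the sets $\tilde B_z$ with $B_z\subset\Lambda$. In the remaining shell we use $\oint\Phi^2\le2\int|\Phi||\nabla\Phi|$, valid on any sphere. Equations (8) and (14), with $\mu^2I_3\le C$, give

$$\frac{\mu^4}{|\Lambda|}\Big\langle\int_\Omega\Phi^2\Big\rangle\le C\Big[\frac{\mu^2\tau^2}{(\mu\ell)^6}+\frac1\tau+\mu\ell\Big]\le C\mu^{2/9},\tag{15}$$

where we chose $\ell=\lfloor\mu^{-7/9}\rfloor$ and $\tau=\tau_0/(\mu\ell)$.

The potential outside the ball is controlled by the potential inside:

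$$\mu^4\int_{\mathbb R^3}\Phi^2\le C_\lambda\Big(\mu^4\int_\Omega\Phi^2\Big)^{1/4}\Big(\int_{\mathbb R^3}|D\Phi|^2\Big)^{3/4}.\tag{16}$$

To see this, rescale to $\mu=1$, so that the radius is at least $\lambda$. In the exterior region $U$, solve $D^2\Psi=\Phi$ with $\Psi=\partial_n\Psi=0$ on the sphere. The elliptic estimate for this Dirichlet problem [14] is

$$\|\Psi\|_{H^4(U)}\le C_\lambda\|\Phi\|_{L^2(U)}.$$

The constant is uniform in the radius, because the estimate follows from the energy bound and from local estimates near a boundary of curvature at most $1/\lambda$.

Since $D^2\Phi=0$ in $U$, Green's formula gives

$$\int_U\Phi^2=\oint\big(\partial_n\Phi\,D\Psi-\Phi\,\partial_nD\Psi\big).$$

The trace inequality for $D\Psi$, followed by the trace and interpolation inequalities in the ball, yields

$$\int_U\Phi^2\le C_\lambda\oint(\Phi^2+|\nabla\Phi|^2)\le C_\lambda\|\Phi\|_{H^1(\Omega)}\|\Phi\|_{H^2(\Omega)}\le C_\lambda\|\Phi\|_{L^2(\Omega)}^{1/2}\|\Phi\|_{H^2(\Omega)}^{3/2}.$$

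This proves Eq. (16). With Eqs. (8), (15) and Hölder's inequality,

$$c\mu^4I_4\le\frac{\mu^4}{|\Lambda|}\Big\langle\int_{\mathbb R^3}\Phi^2\Big\rangle\le C_\lambda\mu^{1/18}.\tag{17}$$

Hence $\mu^2I_3\le(I_2\,\mu^4I_4)^{1/2}\le C_\lambda\mu^{1/36}$. Integrating Eq. (7) from $\lambda/L$ to a fixed $\kappa\le1$ gives $F_{\lambda/L}\le F_\kappa+C_\lambda\kappa^{1/36}|\Lambda|$. Let $L\to\infty$ and then $\kappa\to0$:

$$\limsup_{L\to\infty}F_{\lambda/L}(\Lambda)/|\Lambda|\le f_*.\tag{18}$$

**Neutralizing the ball.** Set $\mu=\lambda/L$ and measure coordinates from the center. Choose a smooth, compactly supported $\zeta$ equal to 1 on the unit ball. Then

$$8\pi g\sum_xq_x=\int\Phi\,D^2[\zeta(\mu x)].$$

The Schwarz inequality and Eq. (17) give $\langle C_2\rangle\le C\mu^5\langle\int\Phi^2\rangle=o(L^2)$.

Decompose $\omega=\sum_Yp_Y\omega_Y$ according to the irreducible representation $Y$ of the total color. The number of representations that occur, and their dimensions $d_Y$, are polynomially bounded in $L$. The entropy of the weights $p_Y$ is therefore $O(\ln L)$, and

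$$\sum_Yp_Y\big[\mathcal F_\mu(\omega_Y)-F_\mu+L\,C_2(Y)\big]=o(L^3).$$

Both $\mathcal F_\mu(\omega_Y)-F_\mu$ and $C_2(Y)$ are nonnegative. So some $Y$ has $\mathcal F_\mu(\omega_Y)\le F_\mu+o(L^3)$ and $C_2(Y)=o(L^2)$. The Young diagram of the conjugate representation $\bar Y$ has $n\le C\sqrt{C_2(Y)}=o(L)$ boxes.

Let $\Lambda'$ be the concentric lattice ball of radius $L'=L+1$. Put $n$ quarks on distinct sites of $\Lambda'\setminus\Lambda$, coupled to $\bar Y$, and leave the other new sites empty. By Schur's lemma, $\omega_Y=\tilde\omega\otimes1_Y/d_Y$. Replace the last factor by the singlet in $Y\otimes\bar Y$.

The result is a singlet state $\nu$ on $\Lambda'$ whose restriction to $\Lambda$ is $\omega_Y$. Its entropy is lower by $\ln d_Y$, and its kinetic energy differs by $O(L^2)$. The interaction among the added quarks is at most $Cn^2/\mu=o(L^3)$. Their interaction with $\Lambda$ is also $o(L^3)$, by the Schwarz inequality for the positive kernel $v_\mu$ and the bound $\omega_Y(W_\mu)\le CL^3$. Thus, for large $L$,

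$$\mathcal F_\mu(\nu)\le F_\mu(\Lambda)+o(L^3),\qquad\nu(W_\mu)\le CL^3,\tag{19}$$

with $C$ independent of $\lambda$.

**Removing the regulator.** Consider real charges in $\Lambda'$ with $\sum q_x=0$. Put $\hat q(k)=\sum q_xe^{-ikx}$ and $J=\int_{\mathbb R^3}k^{-4}|\hat q|^2$. Neutrality gives $\hat q(k)=\sum q_xb_k(x)$, where $b_k(x)=(e^{-ikx}-1)\zeta(x/L')$. For $|k|\le1/L'$ it follows that

$$|\hat q(k)|^2\le J\,\|\Delta b_k\|_2^2\le CJk^2L'.$$

The difference $k^{-4}-(k^2+\mu^2)^{-2}$ is at most $\min(k^{-4},2\mu^2k^{-6})$. Its integral against $|\hat q|^2$ is therefore at most $C\mu L'J$ over $|k|\le1/L'$, and at most $2(\mu L')^2J$ elsewhere.

In a singlet, each color component is such a neutral system. Hence $W_0-W_\mu\le C\lambda W_0$ on singlets. For small $\lambda$, Eq. (19) now gives

$$F_0(\Lambda')\le F_{\lambda/L}(\Lambda)+C\lambda L^3+o(L^3).$$

Use Eq. (18) and let $\lambda\to0$. We find $\limsup F_0/|\Lambda|\le f_*$ along any sequence of growing balls.

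As in Ref. [9], fill all but an arbitrarily small fraction of a cube with finitely many disjoint balls, and dilate. Equation (4), with $F_0\le0$ for the remainder, gives $f_0\le f_*$. Therefore $f_*=f_0$.

For the sequences in (A), $F_\kappa\le F_{\mu_j}\le F_0$ holds eventually for each $\kappa>0$. All limit points of $F_{\mu_j}/|\Lambda_j|$ lie in $[f_\kappa,f_0]$, and $f_\kappa\to f_0$. This proves (A).

## 5. Rate of the infrared limit and local color neutrality

Use the Gibbs state at $\mu\ge0$ as a trial state at $\kappa\ge2\mu$. This gives $\langle W_\mu-W_\kappa\rangle\le F_\mu-F_\kappa$. For $|k|\le\kappa$ we have $\hat v_\kappa\le\hat v_\mu/2$, so

$$\int_{|k|\le\kappa}E_k^{-4}S\le C\,(F_\mu-F_\kappa)/|\Lambda|.\tag{20}$$

**The upper bound in (B).** Suppose that for some $0<\delta\le2$

$$f_0-f_\kappa\le C_\delta\kappa^{2-\delta}\qquad\text{for all }\kappa>0.\tag{21}$$

By Eq. (3) this holds for $\delta=2$. We show that it improves itself.

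Let $\Lambda$ run through growing cubes at fixed $\mu$ and $\ell$, and put $M=1/(\mu\ell)\ge1$. The blocks not contained in $\Lambda$ contribute only a surface term to $\sum_z\langle P_z^2\rangle$, because $\Phi$ is bounded and decays exponentially outside $\Lambda$. The Fourier multiplier of the block mean has modulus at least $1/2$ for $|k|\le1/\ell$, and there $E_k^2\le2/\ell^2$. Parseval's identity and Eq. (14) give

$$\int_{|k|\le1/\ell}E_k^{-6}S\le\frac{C}{\ell^2|\Lambda|}\sum_{z\in\mathbb Z^3}\langle P_z^2\rangle\le CM^2\Big[\tau^2M^6+\frac{1+I_3}\tau\Big]+o(1).$$

With $\tau$ a sufficiently large multiple of $M^2$, the right side is at most $CM^{12}+I_3/2+o(1)$.

Divide the remaining momenta into shells $2^j/\ell<|k|\le2^{j+1}/\ell$. By Eqs. (20) and (21), shell $j$ contributes at most $C_\delta(2^j/\ell)^{-\delta}+o(1)$ to $I_3$. Summing over the finitely many shells, we get

$$\limsup_\Lambda I_3\le C_\delta\big[(\mu\ell)^{-12}+\ell^\delta\big].$$

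The choice $\ell=\lfloor\mu^{-12/(12+\delta)}\rfloor$ bounds this by $C_\delta\mu^{-\delta'}$, where

$$\frac1{\delta'}=\frac1\delta+\frac1{12}.$$

Integrate Eq. (7) from $\mu'>0$ to $\mu$. Take the infinite-volume limit by Fatou's lemma, using $I_3\le C\mu^{-2}$, and then let $\mu'\to0$ using (A). We recover Eq. (21) with $\delta'$ in place of $\delta$; for $\kappa>1$ it follows from Eq. (3). After $n$ steps $\delta=12/(6+n)$, which proves the upper bound.

**The lower bound in (B).** In the Brillouin zone $w_0-w_\mu\ge c\mu^2$. Take the Gibbs state at $\mu=0$ as a trial state:

$$F_0-F_\mu\ge\langle W_0-W_\mu\rangle\ge c\mu^2\sum_x\langle q_x^2\rangle\ge c\mu^2\,p\,|\Lambda|.$$

Here $p$ is the mean probability that a site is not a singlet. It remains to exclude $p\to0$ along a sequence of cubes.

A hopping term changes the quark number of a site by one, so it cannot connect two singlets of that site. Its mean per site is thus $O(\sqrt p)$. Use also $W_0\ge0$ and the subadditivity and concavity of entropy. Then $F_0/|\Lambda|$ is at least the one-site free energy of the averaged one-site density matrix, minus $C\sqrt p$.

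If $p\to0$, the limit points of this density matrix are singlets, and so $f_0\ge F_0(\{0\})$. By Eq. (4), a product of one-site singlets then minimizes the free energy in every cube. At $T=0$ this is the stated exception. At $T>0$ it is impossible: the unique minimizer has full rank on the singlet space, which includes baryons spread over two sites. This completes the proof of (B).

**Color neutrality.** Equations (20) and (5), together with (A), give $\limsup\int_{|k|\le\kappa}S\le C\kappa^4(f_0-f_\kappa)\le C_\epsilon\kappa^{6-\epsilon}$. This is (C).

To see its meaning, let $Q_z^a=\sum_x\zeta((x-z)/R)\rho_x^a$ be the color inside a smooth window of radius $R\ge1$. Summing Eq. (6) over dyadic shells gives

$$\limsup_j\frac1{|\Lambda_j|}\int d^3z\,\langle Q_z^aQ_z^a\rangle=(N^2-1)\limsup_j\int_{\mathbb R^3}R^6|\hat\zeta(Rk)|^2S\le C_\epsilon R^\epsilon.$$

For independent singlet hadrons with fluctuating color dipoles, $S\sim k^2$ and the same quantity grows like $R$. For a free Fermi sea, $S\sim|k|$ and it grows like $R^2$. Both systems pass the test of Ref. [4], yet neither has the long-distance color correlations of equilibrium matter.

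Statement (A) and the upper bound in (B) persist if the regulated system is projected on singlets. They also persist for any integrable kernel between $\hat v_\mu$ and $8\pi g/k^4$, such as the kernel $8\pi g/[k^2(k^2+\mu^2)]$ of Ref. [7]. In each case the free energy lies between $F_\mu$ and $F_0$. By concavity, the baryon density, entropy and quark condensate converge as well, wherever $f_0$ is differentiable in the chemical potential, temperature and quark mass.

We made no assumption about the phase, so the results hold with broken or restored chiral symmetry, and for liquids, crystals and paired matter. Our constants depend on $N_c$ and on the lattice spacing. We make no claim about taking $N_c\to\infty$ or the continuum limit before $\mu\to0$. At every finite $N_c$ and cutoff, the infrared divergences cancel in infinite matter.
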